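\documentclass[a4paper, fleqn]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{THE SHARP MATCHING THEOREM FOR LARGER SIZE RIEMANN-HILBERT PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molag's double matching theorem joins a local parametrix to the global parametrix of an $m\times m$ Riemann-Hilbert problem, with one error on a shrinking circle and another on a fixed circle. It requires five exponents to satisfy $a\le e<b$ and $d<\min(b,c)$. We show that prefactors with $L^2$ boundary values remove the first error entirely, that the precise range for a double matching is then $\max(d,e)<\min(b,a+c)$, and that our bound for the remaining error is optimal. For $e\ge b$ we show that a finite determinant decides whether the matching exists, again with an optimal bound. When the jumps on the lenses are negligible, a single analytic prefactor gives the ordinary matching condition on the fixed circle, for every $m$. For parametrices of the standard form the required estimates hold automatically.
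\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

In the Deift-Zhou analysis of an $n$-dependent Riemann-Hilbert problem (RHP), the solution is approximated by a global parametrix $N$ and, near each special point, by a local parametrix $\mathring P$. One then needs a non-singular analytic prefactor $E_n$ such that $E_n\mathring PN^{-1}\to\I$ on a circle around the point. For $2\times2$ problems an explicit prefactor usually works on a fixed circle. For larger sizes the same formula grows exponentially on a fixed circle, and tends to leave too large an error on a shrinking one.

Particular cases were settled in \cite{BeBo, KuMFWi}, among others. Kuijlaars and Molag \cite{KuMo} introduced a matching on two circles, which was also used in \cite{SiZh}, and Molag \cite{Mo} turned it into a general theorem. That theorem has since been applied in \cite{Mo2, KaLySh}, and we know of no stronger general result.

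Here we determine how far it extends. Theorem \ref{thm:main} gives the full range of exponents, with error zero on the inner circle and the optimal error on the outer one. Theorem \ref{thm:beyond} describes what happens for $e\ge b$. Theorem \ref{thm:single} shows that in the usual situation one fixed circle suffices. We also settle two points raised in \cite{Mo}: the theorem of that paper holds for $m=\infty$ (Proposition \ref{prop:regular}), and its hypotheses on the size of the prefactor can be verified once and for all for parametrices of standard form (Theorem \ref{thm:standard}).

We replace the iteration of \cite{KuMo, Mo} by an exact Wiener-Hopf factorization. The link between factorization and invertibility of Toeplitz operators is classical \cite{ClGo}. Our operators $\cA$ and $\cD$ are, up to conventions, those of Segal and Wilson \cite{SeWi} and of Cafasso, Gavrylenko and Lisovyy \cite{CaGaLi}, and our determinant is a finite-dimensional variant of Widom's constant \cite{Wi, CaGaLi}. Rational corrections of a global parametrix at a critical exponent are known in specific problems, see for instance Bertola and Lee \cite{BeLe}. Our contribution lies in the large $n$ estimates, their sharpness, and their consequences for the matching.

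\subsection{Set up}

As in \cite{Mo}, the special point is $0$, $D(0,r)$ is a disc and $A(0;r_1,r_2)$ is an annulus. We fix $r>0$ and exponents $a,b,c,d,e\ge0$ with $a<b$ and $a\le e\le a+d$, where $r>1$ if $a=0$. We put
\begin{align*}
\rho=n^{-a},\qquad \beta=\min(b,a+c),\qquad W=\mathring PN^{-1},
\end{align*}
and take $n$ so large that $\rho<r$. We call $|z|=\rho$ the inner circle and $|z|=r$ the outer circle. Matrices have size $m\times m$ and carry the operator norm, $\mathbb E_{ij}$ is a matrix unit, and $\|\cdot\|_\infty$ is the essential supremum on the inner circle. All functions may depend on $n$. The following is assumed throughout.

\begin{assumption}\label{ass}
$W$ is measurable on the inner circle, and $E$ is analytic and non-singular in a neighborhood of $\overline{D(0,\rho)}$. Uniformly for $z,w$ on the inner circle, as $n\to\infty$,
\begin{align}\label{eq:G}
&G(z):=W(z)E(z)=\I+\frac{C(z)}{n^bz}+\cO(n^{-c}),\qquad C(z)=\cO(1),\\ \label{eq:E}
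&\|E(z)\|\,\|E(w)^{-1}\|=\cO(n^d),\qquad E(z)^{-1}E(w)=\cO(n^{e-a}).
\end{align}
\end{assumption}

The first estimate in \eqref{eq:E} implies the second with $e=a+d$, so the condition $e\le a+d$ is no restriction.

\begin{definition}
A \emph{double matching} is a pair of non-singular analytic functions, $E_n^0$ on $D(0,\rho)$ and $E_n^\infty$ on $\rho<|z|\le r$, which together with their inverses have bounded $L^2$ means on circles centered at $0$ (for the given $n$). They therefore have $L^2$ boundary values on the inner circle. The \emph{errors} are
\begin{align*}
\delta_0=\|E_n^0\,W\,(E_n^\infty)^{-1}-\I\|_\infty,\qquad \delta_1=\max_{|z|=r}\|E_n^\infty(z)-\I\|.
\end{align*}
The double matching is \emph{regular} if both functions have non-singular analytic continuations across the inner circle. It is an \emph{exact matching} if $\delta_0=0$ and $E_n^\infty$ is analytic and non-singular for $\rho<|z|\le\infty$, with $E_n^\infty(\infty)=\I$.
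\end{definition}

\subsection{The known double matching theorem}

The result of \cite{Mo} uses two further hypotheses.
\begin{itemize}
\item[(P)] $C$ is meromorphic near $\overline{D(0,\rho)}$. Its only possible pole is at $0$ and has order at most $p$, where $p$ is independent of $n$.
\item[(L)] On the inner circle, $E^{\pm1}=\cO(n^{d/2})$ and $E(z)^{-1}E(w)=\I+\cO(n^e(z-w))$.
\end{itemize}
By \cite[Theorem 1.2]{Mo}, if (P) and (L) hold, $e<b$ and $d<\min(b,c)$, then there is a regular double matching with
\begin{align}\label{eq:molag}
\delta_0=\cO(n^{d-c}),\qquad\delta_1=\cO(n^{d-b}).
\end{align}
To reach $c>d$ in practice, one has to expand the local parametrix to sufficiently high order.

\subsection{Main results}

Below, $\lambda>1$ is any fixed number. The main result needs neither (P) nor (L).

\begin{theorem}[\textbf{main result}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] If $e<\beta$, then for all large $n$ there is a unique exact matching. Thus $E_n^0\mathring P=E_n^\infty N$ almost everywhere on the inner circle. Uniformly as $n\to\infty$,
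\begin{align}\label{eq:outer}
&E_n^\infty(z)=\I+\cO\left(n^{d-\beta}/|z|\right), && |z|\ge\lambda\rho,\\ \label{eq:inner}
&\|E_n^0(z)\|\,\|E_n^0(w)^{-1}\|=\cO(n^d),\quad E_n^0(z)^{-1}E_n^0(w)=\I+\cO(n^e(z-w)), && |z|,|w|\le\rho/2.
\end{align}
\item[(b)] Let $m\ge2$. Every problem satisfying Assumption \ref{ass} has double matchings with $\delta_0,\delta_1\to0$ if and only if
\begin{align}\label{eq:range}
\max(d,e)<\min(b,a+c).
\end{align}
For all exponents in this range there is a problem for which $\max(\delta_0,\delta_1)=o(n^{d-\beta})$ is impossible. The counterexamples can be chosen to satisfy (P) and (L).
\end{itemize}
\end{theorem}

If $d,e<b$, then \eqref{eq:range} permits $C=0$ and $c=b-a$. So the leading order of the local parametrix already gives the error $\cO(n^{d-b})$.

For $e\ge b$ the exponents alone cannot guarantee a matching, and the next theorem identifies the obstruction. Under (P), write $C(z)=\sum_kC_kz^k$, and let $\nu\ge1$ be an $n$-independent integer bound for the rank of the block Hankel matrix $(C_{-i-j})_{i,j=0}^p$. One may always take $\nu=m(p+1)$.

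\begin{theorem}\label{thm:beyond}
Assume (P), $e\ge b$ and $c>e-a$. For large $n$, the determinant $\tau_n$ of Definition \ref{def:tau} has size at most $\nu$, is $\cO(n^{\nu(e-b)})$, and has the following properties.
\begin{itemize}
\item[(a)] If $\tau_n=0$, there is no exact matching and no regular double matching with $\delta_0,\delta_1\le\frac12$. If $\tau_n\neq0$, there is a unique exact matching, and
\begin{align}\label{eq:super}
E_n^\infty(z)=\I+\cO\left(\frac{n^{d-b+(\nu-1)(e-b)}}{|\tau_n|\,|z|}\right),\qquad|z|\ge\lambda\rho.
\end{align}
If $m\ge2\nu$, this bound is attained for every prescribed sequence $0\ne\tau_n=\cO(n^{\nu(e-b)})$.
\item[(b)] Let $\tau_n(t)$ be the determinant for $\I+t(G-\I)$ in place of $G$. There are points $t_{n,j}\neq0$, whose number is bounded in $n$, such that $|\tau_n(t)|=(1+o(1))\prod_j|1-t/t_{n,j}|$, uniformly for $t$ in compact subsets of $\mathbb C$.
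\item[(c)] If $e=b$ and $p=0$, then $\tau_n=\det M_n+o(1)$, where $M_n=\I-n^{-b}E(0)^{-1}E'(0)C(0)$. If moreover $\liminf|\det M_n|>0$, then
\begin{align*}
E_n^\infty(z)=\I+\frac{E(0)C(0)M_n^{-1}E(0)^{-1}}{n^bz}+o\left(n^{d-b}/|z|\right),\qquad |z|\ge\lambda\rho.
\end{align*}
\end{itemize}
\end{theorem}

Molag's condition $c>d$ implies $c>e-a$, so under that condition and (P) the two theorems cover every value of $e$. Part (b) says that the obstruction is exceptional. For bounded $t$ at a fixed distance from the points $t_{n,j}$, the determinant stays away from $0$, and the matching succeeds whenever $d+(\nu-1)(e-b)<b$.

To leave the inner circle we need to know the jumps of $W$. In applications these lie on the lips of lenses and are exponentially small. We write $\cO(n^{-\infty})$ for a quantity that is $\cO(n^{-k})$ for every $k$.
\begin{itemize}
\item[(J)] For some $r'>r$ there is an $n$-independent finite union $\Gamma$ of smooth simple arcs from $0$ to $\partial D(0,r')$, which leave $0$ in distinct directions and are otherwise disjoint, such that the following holds in $A(0;\rho/2,r')$. Off $\Gamma$, $W$ is analytic and non-singular. On $\Gamma$ it has continuous non-singular boundary values with $W_+=W_-J$, where $J$ is $C^1$ and both $J-\I$ and $J'$ are uniformly $\cO(n^{-\infty})$.
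\end{itemize}

\begin{theorem}\label{thm:single}
Assume (J) and $e<\beta$. For large $n$ there is a non-singular analytic function $E_n$ on a neighborhood of $\overline{D(0,r)}$ that satisfies the estimates \eqref{eq:inner} and
\begin{align}\label{eq:single}
E_n(z)\mathring P(z)N(z)^{-1}=\I+\cO\left(n^{d-\beta}/|z|\right),\qquad\text{uniformly for }\lambda\rho\le|z|\le r.
\end{align}
In the range \eqref{eq:range}, the ordinary matching condition therefore holds on the fixed circle $|z|=r$, with error $\cO(n^{d-\beta})$. For $m\ge2$ both the range and the error are optimal.
\end{theorem}

After a successful analysis, the solution of the full RHP can itself serve as a local parametrix (compare \cite{Pi}). Theorem \ref{thm:single} constructs the prefactor beforehand, from local data only.

\section{Proof of the main result}\label{sec:proof}

\subsection{Definition of the analytic prefactors}

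Consider square integrable row vector functions on the inner circle, with normalized arc length. Let $H^+$ and $H^-$ be the closed subspaces spanned by the non-negative and the negative powers of $z$, and let $\Pi^\pm$ be the orthogonal projections onto them. By Cauchy-Schwarz,
\begin{align}\label{eq:point}
|g(z)|\le\frac{\rho\,\|g\|}{\big||z|^2-\rho^2\big|^{1/2}}\qquad\text{for }g\in H^+,\ |z|<\rho,\quad\text{and for }g\in H^-,\ |z|>\rho.
\end{align}
We use Liouville's theorem in the following form, which follows by comparing Fourier coefficients. If functions of Hardy class $H^1$ inside and outside the circle (including $\infty$) have the same boundary values, then they are equal to the same constant.

A \emph{solution with value $v$}, where $v$ is a constant row vector, is a pair $(h,x)$ with
\begin{align*}
h\in H^+,\qquad x-v\in H^-,\qquad hW=x.
\end{align*}
Put $\Delta=G-\I$ and $\varepsilon=\|\Delta\|_\infty$, so that $\varepsilon=\cO(n^{a-\beta})$.

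\begin{definition}
For $\varepsilon\le\frac12$ we define $\cT:H^+\to H^+$, $\cD:H^+\to H^-$ and $\cA:H^-\to H^+$ by
\begin{align*}
\cT h=h+\Pi^+(h\Delta),\qquad\cD g=\Pi^-\big((\cT^{-1}g)\Delta\big),\qquad\cA y=-\Pi^+(yE^{-1})\,E.
\end{align*}
\end{definition}

We have $\|\cT^{-1}\|\le2$ and $\|\cD\|\le2\varepsilon$. The operator $\cA$ is compact, since replacing $E^{-1}$ by its Taylor polynomials gives finite rank approximations.

\begin{lemma}\label{lem:reduce}
Let $\varepsilon\le\frac12$. The solutions with value $v$ correspond bijectively to the $y\in H^-$ with $(1-\cD\cA)y=\cD(vE)$, through
\begin{align}\label{eq:hx}
h=\cT^{-1}(vE+\cA y),\qquad x=v+\Pi^-(yE^{-1}).
\end{align}
\end{lemma}

\begin{proof}
Multiplication by $E^{\pm1}$ preserves $H^+$. Hence $y\mapsto\Pi^-(yE^{-1})$ is a bijection of $H^-$, with inverse $g\mapsto\Pi^-(gE)$, and each $x\in v+H^-$ has the form \eqref{eq:hx} for exactly one $y$. Then $xE=vE+\cA y+y$. The equation $hW=x$ is equivalent to $hG=xE$, whose components in $H^+$ and $H^-$ are $\cT h=vE+\cA y$ and $\Pi^-(h\Delta)=y$. Eliminating $h$ proves the lemma.
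\end{proof}

We also use the \emph{transposed problem}, in which $W,E,G$ are replaced by their inverse transposes. For $\varepsilon\le\frac13$ it satisfies \eqref{eq:E} with the same constants, and its value of $\varepsilon$ is at most $\frac32\varepsilon\le\frac12$.

\begin{proposition}\label{prop:exact}
Let $\varepsilon\le\frac13$. An exact matching exists if and only if $1-\cD\cA$ is invertible. It is then unique, and $(vE_n^0,vE_n^\infty)$ is the only solution with value $v$.
\end{proposition}

\begin{proof}
Suppose that an exact matching exists, and let $(h,x)$ be a solution with value $v$. Then $h(E_n^0)^{-1}=x(E_n^\infty)^{-1}$ on the circle, so both sides equal $v$ by Liouville's theorem. This proves the uniqueness statements. By Lemma \ref{lem:reduce}, $1-\cD\cA$ is injective, and since $\cA$ is compact it is invertible.

Conversely, let $1-\cD\cA$ be invertible. The solutions whose values are the standard basis vectors form the rows of matrices $E_n^0,E_n^\infty$ with $E_n^0W=E_n^\infty$ and $E_n^\infty(\infty)=\I$. If $(\tilde h,\tilde x)$ solves the transposed problem with value $0$, then $E_n^0\tilde h^{\top}=E_n^\infty\tilde x^{\top}$, and both sides vanish by Liouville's theorem. As $E_n^\infty$ is invertible near $\infty$, we get $\tilde x=0$. So the operator $1-\cD\cA$ of the transposed problem is injective, hence invertible, and it yields matrices $\tilde E^0,\tilde E^\infty$ in the same way. Liouville's theorem now gives
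\begin{align}\label{eq:inverse}
E_n^0(\tilde E^0)^{\top}=E_n^\infty(\tilde E^\infty)^{\top}=\I.
\end{align}
Thus $E_n^0$ and $E_n^\infty$ are non-singular, and their inverses have bounded $L^2$ means.
\end{proof}

\begin{lemma}\label{lem:continue}
Let $W$ be analytic and non-singular on $A(0;r_1,r_2)$, where $r_1<\rho<r_2$. Then the prefactors of an exact matching have non-singular analytic continuations to $|z|<r_2$ and $|z|>r_1$ respectively, and $E_n^0W=E_n^\infty$ on the annulus.
\end{lemma}

\begin{proof}
The functions $E_n^0W$ and $E_n^\infty$ have the same $L^2$ boundary values on the inner circle, and hence the same Laurent coefficients. So $E_n^\infty$ continues to $|z|>r_1$. The same argument applies to their inverses. Finally, $E_n^\infty W^{-1}$ continues $E_n^0$.
\end{proof}

\subsection{A change of basis}

The obvious bound $\|\cA\|=\cO(n^d)$ is too weak. We improve it by the maximal volume argument familiar from Auerbach's lemma.

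\begin{lemma}\label{lem:basis}
Let $\mu$ be the maximum of $\|E(z)^{-1}E(w)\|$ for $z,w$ on the inner circle. There is an invertible matrix $T$, independent of $z$, with $\|T^{-1}E\|_\infty\le\sqrt m$ and $\|E^{-1}T\|_\infty\le\sqrt m\,\mu$. Consequently $\|\cA\|\le m\mu=\cO(n^{e-a})$.
\end{lemma}

\begin{proof}
The compact set of column vectors $\mathcal S=\{E(w)\xi:|w|=\rho,\ |\xi|\le1\}$ spans $\mathbb C^m$. Among the matrices with columns in $\mathcal S$, choose $T$ with $|\det T|$ maximal. By Cramer's rule, the entries of $T^{-1}s$ have modulus at most $1$ for all $s\in\mathcal S$. This gives the first bound. Each column of $E(z)^{-1}T$ has length at most $\mu$, which gives the second. Finally, $\cA y=-\Pi^+(yE^{-1}T)\,T^{-1}E$.
\end{proof}

\subsection{Lower bounds for the errors}

Let $\|\cdot\|_s$ denote the $L^2$ mean on $|z|=s$.

\begin{lemma}\label{lem:compare}
Consider a double matching with $\delta_0,\delta_1\le\frac12$ and a solution $(h,x)$ with value $v$. If the double matching is regular, or if $h$ and $x$ are bounded, then
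\begin{align*}
r\,\|x-v\|_r\le8\,(\rho\,\delta_0+r\,\delta_1)\,|v|.
\end{align*}
\end{lemma}

\begin{proof}
In both cases $k=h(E_n^0)^{-1}\in H^+$, and $g=x(E_n^\infty)^{-1}$ is analytic for $\rho<|z|\le r$ with bounded $L^2$ means. Split its Laurent series into non-negative and negative powers, $g=g^++g^-$. On the inner circle $g=kE_n^0W(E_n^\infty)^{-1}$, so $\|g-k\|_\rho\le\delta_0\|k\|_\rho$. Hence $\|k\|_\rho\le2\|g^+\|_\rho$ and $\|g^-\|_\rho\le2\delta_0\|g^+\|_\rho$. It follows that
\begin{align*}
\|g^-\|_r\le\frac\rho r\|g^-\|_\rho\le\frac{2\rho\delta_0}{r}\|g^+\|_r,\qquad\text{and in particular}\quad\|g\|_r\le\sqrt2\,\|g^+\|_r.
\end{align*}
On the outer circle $\|x-g\|_r\le\delta_1\|g\|_r$. The non-negative powers give $\|v-g^+\|_r\le\|g^+\|_r/\sqrt2$, so $\|g^+\|_r\le4|v|$. The negative powers give $\|x-v\|_r\le\|g^-\|_r+\delta_1\|g\|_r$. Combining these bounds proves the lemma.
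\end{proof}

We apply this to one family of test problems. Let $m=2\nu$, and let $Z$ be a $\nu\times\nu$ matrix that is bounded in $n$. In $\nu\times\nu$ blocks, put
\begin{align}\label{eq:test}
E(z)=\begin{pmatrix}n^{d/2}\I&0\\ n^{e-d/2}zZ&n^{-d/2}\I\end{pmatrix},\qquad
G(z)=\begin{pmatrix}\I&n^{-\beta}z^{-1}\I\\0&\I\end{pmatrix},\qquad\mathring P=GE^{-1},\qquad N=\I.
\end{align}
For $m>2\nu$ we add an identity block. Since $e\le a+d$, we have $E^{\pm1}=\cO(n^{d/2})$ on the inner circle. Also $E(z)^{-1}E(w)=\I+n^e(w-z)\left(\begin{smallmatrix}0&0\\Z&0\end{smallmatrix}\right)$. So Assumption \ref{ass}, (P), (L) and (J) hold, with $C=\left(\begin{smallmatrix}0&\I\\0&0\end{smallmatrix}\right)$ if $\beta=b$ and with $C=0$ otherwise.

For row vectors $u_1,u_2\in\mathbb C^\nu$ let $x=(u_1,u_2/z)$, and put $M=\I-n^{e-\beta}Z$. Then
\begin{align*}
xW^{-1}=\left(n^{d/2}u_1+n^{e-d/2}u_2Z,\ \ n^{-d/2}z^{-1}\big(u_2M-n^{d-\beta}u_1\big)\right).
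\end{align*}
Hence $(xW^{-1},x)$ is a bounded solution with value $(u_1,0)$ whenever
\begin{align}\label{eq:testsol}
u_2M=n^{d-\beta}u_1.
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}

(a) Since $a\le e<\beta$, we have $\varepsilon\to0$, and $\|\cD\cA\|=\cO(n^{e-\beta})\to0$ by Lemma \ref{lem:basis}. Proposition \ref{prop:exact} gives a unique exact matching for large $n$. For $|v|=1$ the Neumann series gives $\|y\|\le4\varepsilon\|E\|_\infty$. Then \eqref{eq:hx} yields
\begin{align*}
\|x-v\|\le4\varepsilon\|E\|_\infty\|E^{-1}\|_\infty=\cO(n^{a+d-\beta}),\qquad\|h\|=\cO(\|E\|_\infty).
\end{align*}
By \eqref{eq:point}, the first bound proves \eqref{eq:outer}. The second, together with its analogue for the transposed problem, proves
\begin{align}\label{eq:E0}
E_n^0(z)=\cO(\|E\|_\infty),\qquad E_n^0(z)^{-1}=\cO(\|E^{-1}\|_\infty),\qquad|z|\le\tfrac34\rho.
\end{align}
This gives the first estimate in \eqref{eq:inner}.

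Now replace $(W,E)$ by $(WT,T^{-1}E)$, with $T$ from Lemma \ref{lem:basis}. This leaves $G$, $\cD$ and $\cA$ unchanged, and turns the exact matching into $(T^{-1}E_n^0,T^{-1}E_n^\infty T)$. So \eqref{eq:E0} gives $T^{-1}E_n^0(w)=\cO(1)$ and $E_n^0(z)^{-1}T=\cO(\mu)$, whence $E_n^0(z)^{-1}E_n^0(w)=\cO(n^{e-a})$ for $|z|,|w|\le\frac34\rho$. By Cauchy's estimate, the $w$-derivative of this product is $\cO(n^e)$ for $|w|\le\rho/2$. The product equals $\I$ at $w=z$, and the second estimate in \eqref{eq:inner} follows.

(b) By (a), condition \eqref{eq:range} is sufficient. For the rest we use \eqref{eq:test} with $\nu=1$. If $e\ge\beta$, take $Z=n^{\beta-e}$, so that $M=0$. Then $u_1=0$, $u_2=1$ gives a non-zero bounded solution with value $0$. By Lemma \ref{lem:compare}, no double matching has $\delta_0,\delta_1\le\frac12$.

For arbitrary exponents take $Z=0$, $u_1=1$ and $u_2=n^{d-\beta}$. By Lemma \ref{lem:compare}, each double matching with $\delta_0,\delta_1\le\frac12$ satisfies
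\begin{align}\label{eq:lower}
\rho\,\delta_0+r\,\delta_1\ge\tfrac18\,n^{d-\beta}.
\end{align}
This shows that $d<\beta$ is necessary and that the order $n^{d-\beta}$ is optimal.\qed

\subsection{Regular double matchings and the case $m=\infty$}

The same method recovers the theorem of \cite{Mo}, and extends it to infinite size.

\begin{proposition}\label{prop:regular}
Assume (P) and $e<b$. For large $n$ there is a regular double matching that satisfies \eqref{eq:molag}, in which $E_n^\infty$ is a polynomial in $1/z$ of degree at most $p+1$, non-singular for $|z|\ge\rho$. If (L) holds, this is also true for $m=\infty$, that is, for functions whose values are bounded operators on $\ell^2$.
\end{proposition}

\begin{proof}
Let $G_0=\I+C/(n^bz)$. The maximum principle for $z^pC(z)$ shows that $G_0^{\pm1}=\I+\cO(n^{a-b})$ for $\rho/2\le|z|\le\rho$. Apply Theorem \ref{thm:main}(a) to $W_0=G_0E^{-1}$. There is no remainder, so we may take $\beta=b$, and $\delta_1=\cO(n^{d-b})$. The pair is regular by Lemma \ref{lem:continue}. The only singularity of $E_n^\infty=E_n^0G_0E^{-1}$ is a pole at $0$ of order at most $p+1$, which proves the claim on the degree.

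Put $\psi=E_n^\infty E=E_n^0G_0$. For $|z|=\rho$, Cauchy's formula for $(E_n^\infty)^{\pm1}$ gives
\begin{align*}
\psi(z)&=E(z)+\frac1{2\pi i}\oint_{|s|=\rho/2}E_n^0(s)\,(G_0(s)-\I)\,E(s)^{-1}E(z)\frac{ds}{z-s},\\
\psi(z)^{-1}&=E(z)^{-1}+\frac1{2\pi i}\oint_{|s|=\rho/2}E(z)^{-1}E(s)\,(G_0(s)^{-1}-\I)\,E_n^0(s)^{-1}\frac{ds}{z-s}.
\end{align*}
The estimates \eqref{eq:E} extend to the disc by the maximum principle. With \eqref{eq:E0} and $e<b$ we get $\|\psi^{\pm1}\|_\infty=\cO(\|E^{\pm1}\|_\infty)$. Therefore
\begin{align*}
E_n^0W(E_n^\infty)^{-1}=\I+\psi\,G_0^{-1}(G-G_0)\,\psi^{-1}=\I+\cO(n^{d-c}).
\end{align*}

Finiteness of $m$ entered this argument only through Lemma \ref{lem:basis} and Proposition \ref{prop:exact}. Under (L), the bound $\|\cA\|=\cO(n^{e-a})$ follows instead from
\begin{align*}
(\cA y)(z)=\frac1{2\pi i}\oint_{|s|=\rho}y(s)\,\frac{E(s)^{-1}E(z)-\I}{z-s}\,ds.
\end{align*}
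The Neumann series then solves the problem for $W_0$ and its transpose, with solutions that are bounded and linear in $v$. This defines operator valued analytic functions $E_n^0,E_n^\infty,\tilde E^0,\tilde E^\infty$. Comparing Laurent coefficients as in Lemma \ref{lem:continue}, we see that they continue across the circle, and they satisfy \eqref{eq:inverse}. Since $E_n^\infty$ is invertible near $\infty$, also $(\tilde E^\infty)^{\top}E_n^\infty=\I$ there, and hence everywhere by the identity theorem. Then $(\tilde E^0)^{\top}E_n^0=W_0(\tilde E^\infty)^{\top}E_n^\infty W_0^{-1}=\I$ near the circle, and hence in the disc. So both prefactors are invertible, and the estimates above apply unchanged.
\end{proof}

\begin{remark}
\normalfont
For a remainder that is merely bounded, regular prefactors cannot improve on \eqref{eq:molag}. This is why Theorem \ref{thm:main} allows $L^2$ boundary values. Let $\chi$ be the indicator of a set which, like its complement, meets every arc of the inner circle in positive measure. Take $E=\operatorname{diag}(n^{d/2},n^{-d/2})$ and $G=\I+n^{-c}\chi\,\mathbb E_{12}$. For a regular double matching with $\delta_0,\delta_1\le\frac15$, put $F=E_n^0E^{-1}(E_n^\infty)^{-1}$ and $K=E_n^\infty\mathbb E_{12}(E_n^\infty)^{-1}$. By continuity, both $F$ and $F(\I+n^{d-c}K)$ are within $\delta_0$ of $\I$ on the whole inner circle. Hence $n^{d-c}\|K\|_\infty\le4\delta_0$. The mean of $K$ is the same on the two circles, and $\|K-\mathbb E_{12}\|\le\frac12$ on the outer one. So $\|K\|_\infty\ge\frac12$ and $\delta_0\ge n^{d-c}/8$.
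\end{remark}

\section{The matching for $e\ge b$}

In this section the hypotheses of Theorem \ref{thm:beyond} hold. In particular $\beta=b$ and $\varepsilon\to0$.

\subsection{Definition of the determinant}

Let $V=\{\Pi^-(hC/z):h\in H^+\}$. Since $\Pi^-(z^ivC/z)=\sum_{j\ge0}vC_{-i-j}z^{-j-1}$, we have $\dim V\le\nu$. Let $\cP$ be the orthogonal projection onto $V$. Only the remainder in \eqref{eq:G} contributes to $(1-\cP)\cD$, so
\begin{align}\label{eq:tail}
\|(1-\cP)\cD\|=\cO(n^{-c}).
\end{align}
Hence $\cK=(1-\cP)\cD\cA$ has norm $\cO(n^{e-a-c})$, which tends to $0$.

\begin{definition}\label{def:tau}
For large $n$ we put $\cB=\cP\cD\cA(1-\cK)^{-1}$ and $\tau_n=\det(1-\cB|_V)$.
\end{definition}

We have $\|\cB\|=\cO(n^{e-b})$, and thus $\tau_n=\cO(n^{\nu(e-b)})$. When the remainder in \eqref{eq:G} vanishes, $\tau_n$ is the determinant $\det(1-\cD\cA)$ studied in \cite{CaGaLi}.

\subsection{Proof of Theorem \ref{thm:beyond}}

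(a) We have $1-\cD\cA=(1-\cB)(1-\cK)$. If $\tau_n=0$, this operator has a kernel, so there is a solution with value $0$ and $x\ne0$. Proposition \ref{prop:exact} and Lemma \ref{lem:compare} give the first claim. If $\tau_n\neq0$, then $1-\cB$ is invertible, because $\cB$ maps into $V$. Explicitly,
\begin{align}\label{eq:resolvent}
(1-\cB)^{-1}g=g'+(1-\cB|_V)^{-1}(\cP g+\cB g'),\qquad g'=(1-\cP)g.
\end{align}
So the exact matching exists. Since $|\tau_n|$ is the product of the singular values of $1-\cB|_V$,
\begin{align*}
\|(1-\cB|_V)^{-1}\|\le(1+\|\cB\|)^{\nu-1}/|\tau_n|=\cO(Q_n),\qquad Q_n:=n^{(\nu-1)(e-b)}/|\tau_n|.
\end{align*}
Take $g=\cD(vE)$ with $|v|=1$, and let $\eta=n^{a-b}\|E\|_\infty$. Then $\|g\|=\cO(\eta)$. By \eqref{eq:tail} and $c>e-a$ we have $\|g'\|=\cO(n^{b-e}\eta)$, so $\|\cB g'\|=\cO(\eta)$. The upper bound for $\tau_n$ shows that $n^{b-e}=\cO(Q_n)$. Therefore $y=(1-\cK)^{-1}(1-\cB)^{-1}g$ has norm $\cO(Q_n\eta)$. Now \eqref{eq:hx} and \eqref{eq:point} give \eqref{eq:super}.

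For the sharpness we use \eqref{eq:test}. There $V=\{(0,u/z):u\in\mathbb C^\nu\}$, $\cK=0$, and
\begin{align*}
\cA(0,u/z)=(n^euZ,0),\qquad\cD(g_1,g_2)=(0,n^{-b}g_1(0)/z).
\end{align*}
So the determinant is $\det M$. Given the sequence $\tau_n$, let $Z$ have ones on the superdiagonal, the bounded entry $(1-\tau_n)n^{-\nu(e-b)}$ in position $(\nu,1)$, and zeros elsewhere. Then $\det M=\tau_n$ and $(M^{-1})_{1\nu}=n^{(\nu-1)(e-b)}/\tau_n$. By \eqref{eq:testsol}, the upper right block of $E_n^\infty$ is $n^{d-b}M^{-1}/z$. Hence \eqref{eq:super} is attained.

(b) Fix $0<\gamma<\min(b-a,a+c-e)$ and let $R=n^\gamma$. For $|t|\le R$ the norms of $t\Delta$ and of the corresponding $\cK$ tend to $0$ uniformly. Keeping the same space $V$, we see that $\tau_n(t)$ is analytic for $|t|\le R$, with $\tau_n(0)=1$ and $|\tau_n(t)|\le R^k$ for some fixed $k$. By Jensen's formula it has at most $2k$ zeros $t_{n,j}$ in $|t|\le\sqrt R$, counted with multiplicity.

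Let $q(t)=\tau_n(t)/\prod_j(1-t/t_{n,j})$. For large $n$ each factor has modulus at least $1$ on $|t|=R$, so $|q|\le R^k$ in that disc. Thus $k\log R-\log|q|$ is non-negative and harmonic for $|t|<\sqrt R$, and equals $k\log R$ at $0$. Harnack's inequality gives $\log|q(t)|=\cO(R^{-1/2}\log R)$ on compact sets, which proves (b).

(c) Let $\cD_0g=\Pi^-(gC/(n^bz))=g(0)C(0)/(n^bz)$. Then $\|\cD-\cD_0\|=\cO(\varepsilon^2+n^{-c})=o(n^{a-b})$. Hence $\cD\cA$ and $\cB$ both differ by $o(1)$ from the uniformly bounded operator $\cD_0\cA$. That operator maps into $V\subset V_1:=\{u/z:u\in\mathbb C^m\}$. From $\cA(u/z)=u(E(0)^{-1}E(z)-\I)/z$ we get $(1-\cD_0\cA)(u/z)=uM_n/z$. The determinants of $1-\cD_0\cA$ on $V$ and on $V_1$ agree, so $\tau_n=\det M_n+o(1)$.

If $\det M_n$ stays away from $0$, then $(1-\cD_0\cA)^{-1}$ is uniformly bounded, by \eqref{eq:resolvent} with $\cD_0\cA$ in place of $\cB$. Consequently $y=vE(0)C(0)M_n^{-1}/(n^bz)+o(\eta)$ in $H^-$. Inserting this in \eqref{eq:hx} and using \eqref{eq:point} finishes the proof.\qed

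\section{The matching on one fixed circle}

\subsection{Proof of Theorem \ref{thm:single}}

We first remove the jumps of $W$, and then continue the exact matching analytically.

Fix $r<r_1<r_2<r'$. Choose a smooth radial cutoff $0\le\chi\le1$, with gradient $\cO(n^a)$, that equals $1$ for $\frac34\rho\le|z|\le r_1$ and is supported in $\frac23\rho\le|z|\le r_2$. Let $X$ be the Banach space of matrix functions on $\Gamma$ that vanish outside the latter annulus and are H\"older continuous of order $\frac12$ on each arc. By (J), the function $\omega=\chi\,(J-\I)$ has norm $\cO(n^{-\infty})$ in $X$.

We use the Plemelj-Privalov theorem \cite{Mu}: if $g$ is H\"older continuous of order $\frac12$ on a fixed smooth arc and vanishes at its end points, then its Cauchy transform $\mathcal Cg$ is bounded and has boundary values of the same H\"older class, with $\mathcal C_+g-\mathcal C_-g=g$. The corresponding norms are at most a constant times the norm of $g$. For $g\in X$, the support of $g$ on one arc is at distance at least a constant times $\rho$ from the other arcs. So its contribution to $\mathcal Cg$ has $C^1$ norm $\cO(\rho^{-2}\|g\|_X)$ on those arcs.

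It follows that $g\mapsto(\mathcal C_-g)\,\omega$ has norm $\cO(n^{-\infty})$ on $X$. Let $g$ solve $g=\omega+(\mathcal C_-g)\,\omega$, and put $L=\I+\mathcal Cg$. Then
\begin{align*}
L_+=L_-(\I+\omega)\quad\text{on }\Gamma,\qquad L=\I+\cO(n^{-\infty})\quad\text{uniformly on }\mathbb C\setminus\Gamma.
\end{align*}
The function $WL^{-1}$ has no jumps in $A(0;\frac34\rho,r_1)$, so it is analytic and non-singular there. On the inner circle $WL^{-1}E=G\,E^{-1}L^{-1}E=G+\cO(n^{-\infty})$. Hence $WL^{-1}$ satisfies Assumption \ref{ass} with the same exponents.

Let $(E_n,E_n^\infty)$ be its exact matching from Theorem \ref{thm:main}(a), so that $E_n$ satisfies \eqref{eq:inner}. By Lemma \ref{lem:continue}, $E_n$ is analytic and non-singular on $D(0,r_1)$, and $E_nW=E_n^\infty L$ in the annulus. Now \eqref{eq:outer} gives \eqref{eq:single}.

For the test problems \eqref{eq:test}, any non-singular analytic $E_n$ on $\overline{D(0,r)}$ defines a double matching $(E_n,E_nW)$ with $\delta_0=0$. So the optimality follows from the proof of Theorem \ref{thm:main}(b).\qed

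\subsection{Scaling limits of correlation kernels}

With the local parametrix $E_n\mathring P$, the final transformation $R$ of the steepest descent analysis has no jumps in $D(0,r)$. The estimate of \cite[Theorem 3.1]{Mo}, on which scaling limits of correlation kernels rest, then needs no further condition on $c$ or $C$.

\begin{corollary}
Let $E_n$ be as in Theorem \ref{thm:single}. Let $R$ be analytic on $D(0,r)$, with $R^{\pm1}$ bounded uniformly in $n$. For $x_n=xn^{-b}$ and $y_n=yn^{-b}$ we have, uniformly for $x,y$ in compact sets,
\begin{align*}
E_n(y_n)^{-1}R(y_n)^{-1}R(x_n)E_n(x_n)=\I+\cO\left(n^{\max(d,e)-b}(x-y)\right).
\end{align*}
\end{corollary}

\begin{proof}
By Cauchy's estimate, $R(y_n)^{-1}R(x_n)=\I+\cO(n^{-b}(x-y))$. Since $a<b$, we may apply \eqref{eq:inner} at $x_n$ and $y_n$.
\end{proof}

\section{Examples}

\subsection{Parametrices of standard form}

Following the description in \cite[Section 1.3]{Mo}, suppose that
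\begin{align*}
&\mathring P(z)=\Psi(n^bf(z))D(z)e^{nD_\varphi(z)},\qquad N(z)=\widehat N(z)f(z)^\Lambda UD(z),\\
&\Psi(\zeta)=\left(\I+\cO(1/\zeta)\right)\zeta^\Lambda Ue^{\theta(\zeta)}\quad\text{as }\zeta\to\infty.
\end{align*}
Here $\Psi,f,\Lambda,U,\theta$ do not depend on $n$, and $f$ is conformal with $f(0)=0$. The matrices $D$, $D_\varphi$ and $\theta$ are diagonal, $D$ is non-singular, and $\Lambda$ is constant and diagonal. The matrix $U$ is constant and invertible in each of finitely many sectors of the variable $\zeta=n^bf(z)$. The functions $\widehat N^{\pm1}$ are analytic on $D(0,r)$ and bounded uniformly in $n$. The usual candidate for the prefactor is
\begin{align*}
E=\widehat Nf^\Lambda Ue^{-\Theta}U^{-1}(n^bf)^{-\Lambda},\qquad\Theta(z)=nD_\varphi(z)+\theta(n^bf(z)).
\end{align*}
The outcome is governed by the single number $\sigma=\max_{i,j}\operatorname{Re}(\Lambda_{ii}-\Lambda_{jj})$.

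\begin{theorem}\label{thm:standard}
Suppose that $E$ is analytic for $0<|z|<r$, and that $\Theta(z)=\cO(n|z|^{1/a})$ there for some $0<a<b$. If $\sigma<1$, then Assumption \ref{ass} holds with
\begin{align}\label{eq:exponents}
C=0,\qquad c=b-a,\qquad d=b\sigma,\qquad e=a+(b-a)\sigma,
\end{align}
and these exponents satisfy \eqref{eq:range}. So there is an exact matching with $\delta_1=\cO(n^{-b(1-\sigma)})$, and under (J) there is an ordinary matching on $|z|=r$ with the same error. In general this error cannot be improved, and for every $\sigma\ge1$ the matching can fail.
\end{theorem}

\begin{proof}
For $s>0$ we have $\|s^\Lambda\|\,\|s^{-\Lambda}\|=\max(s,1/s)^\sigma$. For fixed $n$ this gives $E(z)^{\pm1}=\cO(|z|^{-\sigma})$ as $z\to0$. So the singularity is removable and $E(0)$ is invertible. On the inner circle, $WE=\Psi(\zeta)e^{-\theta(\zeta)}U^{-1}\zeta^{-\Lambda}=\I+\cO(n^{a-b})$, which is \eqref{eq:G}. There we also have
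\begin{align*}
E=\widehat N\rho^\Lambda\,Y\,(n^b\rho)^{-\Lambda},\qquad Y=(f/\rho)^\Lambda Ue^{-\Theta}U^{-1}(f/\rho)^{-\Lambda},\qquad Y^{\pm1}=\cO(1).
\end{align*}
Hence $\|E(z)\|\,\|E(w)^{-1}\|=\cO(\rho^{-\sigma}(n^b\rho)^\sigma)=\cO(n^{b\sigma})$. Moreover $\widehat N(z)^{-1}\widehat N(w)=\I+\cO(\rho)$, so
\begin{align*}
E(z)^{-1}E(w)=(n^b\rho)^\Lambda\,Y(z)^{-1}\left(\I+\cO(\rho^{1-\sigma})\right)Y(w)\,(n^b\rho)^{-\Lambda}=\cO(n^{(b-a)\sigma}).
\end{align*}
This proves \eqref{eq:exponents}. As $\beta=b$ and $\sigma<1$, condition \eqref{eq:range} holds, and Theorems \ref{thm:main} and \ref{thm:single} apply.

For the last claim take $f(z)=z$, $D=U=\widehat N=\I$, $\theta=D_\varphi=0$, $\Lambda=\operatorname{diag}(-\frac\sigma2,\frac\sigma2)$ and $\Psi(\zeta)=(\I+\mathbb E_{12}/\zeta)\zeta^\Lambda$. Then $W$ is that of \eqref{eq:test} with $\nu=1$, $Z=0$, $\beta=b$ and $d=b\sigma$, so \eqref{eq:lower} applies.
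\end{proof}

\begin{remark}\label{rem:hatN}
\normalfont
Often $N,D,D_\varphi$ do not depend on $n$, and $\theta(n^b\zeta)=n\theta(\zeta)$. Then $E\,n^{b\Lambda}=\widehat NH^n$, with $\widehat N$ and $H$ independent of $n$. If $E$ is analytic and non-singular near $\overline{D(0,r)}$ for two consecutive values of $n$, then so are $H$ and $\widehat N$. In that case the hypothesis on $\widehat N$ needs no separate check.
\end{remark}

\subsection{Muttalib-Borodin ensemble with parameter $\frac12$}

The parametrices of \cite{KuMo}, recalled in \cite[Section 4.1]{Mo}, have the standard form once analytic factors on the left of $\mathring P$ are dropped and $\Psi$ is multiplied by a constant matrix. Here $b=3$, $\Theta=\cO(n|z|^{2/3})$, and $\Lambda$ equals $\operatorname{diag}(-\frac13,0,\frac13)$ up to a multiple of $\I$. It is proved in \cite{KuMo} that $E$ is analytic and non-singular, so Remark \ref{rem:hatN} applies. With $a=\frac32$ and $\sigma=\frac23$, formula \eqref{eq:exponents} returns the values $d=2$ and $e=\frac52$ found there by direct computation.

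The only jumps of $W$ are on the lips $\arg f=\pm\frac\pi2$, where $J=\I+z^{-\alpha-1/4}e^{2n\varphi_1}N\mathbb E_{21}N^{-1}$ in the notation of \cite{Mo}. The bound on $\Theta$ gives $2\operatorname{Re}\varphi_1=-\frac32\sqrt3\,|f|^{1/3}+\cO(|z|^{2/3})$ on the lips. So for small $r'$, both $J-\I$ and $J'$ are exponentially small in $\sqrt n$ for $\rho/2<|z|<r'$, and (J) holds. This $3\times3$ problem therefore has an ordinary matching on a fixed circle, with error $\cO(1/n)$.

\subsection{Further examples}

The following exponents are given in \cite[Section 4]{Mo}. For the first line see also \cite{Mo2}.
\begin{center}
\begin{tabular}{l|ccccc}
 & $m$ & $a$ & $b$ & $d$ & $e$\\ \hline
Muttalib-Borodin ensemble, parameter $1/k$ & $k+1$ & $(k+1)/2$ & $k+1$ & $k$ & $k+1/2$\\
Cauchy-Laguerre three-chain \cite{BeBo} & $4$ & $4/3$ & $4$ & $3$ & $10/3$\\
Critical squared Bessel paths \cite{KuMFWi} & $3$ & $1/2$ & $3/2$ & $1$ & $1$
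\end{tabular}
\end{center}
The first two lines agree with \eqref{eq:exponents} for $\sigma=1-1/m$. In each line, the leading order choice $C=0$, $c=b-a$ violates the condition $d<c$ of \cite{Mo}, but satisfies \eqref{eq:range}. Theorem \ref{thm:main} thus gives an exact matching with $\delta_1=\cO(1/n)$ in all three cases, without any correction term from the asymptotic series of $\Psi$.

\begin{thebibliography}{99}

\bibitem{BeBo} M. Bertola and T. Bothner, Universality conjecture and results for a model of several coupled positive-definite matrices, Comm. Math. Phys. 337 (2015).

\bibitem{BeLe} M. Bertola and S. Y. Lee, First colonization of a spectral outpost in random matrix theory, Constr. Approx. 30 (2009), arXiv:0711.3625.

\bibitem{CaGaLi} M. Cafasso, P. Gavrylenko and O. Lisovyy, Tau functions as Widom constants, Comm. Math. Phys. 365 (2019), arXiv:1712.08546.

\bibitem{ClGo} K. Clancey and I. Gohberg, Factorization of Matrix Functions and Singular Integral Operators, Birkh\"auser, 1981.

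\bibitem{KaLySh} S. Kalmykov, V. Lysov and V. Shukla, Strong asymptotics for Jacobi-Pi\~neiro orthogonal polynomials, arXiv:2608.20594.

\bibitem{KuMFWi} A. B. J. Kuijlaars, A. Mart\'inez-Finkelshtein and F. Wielonsky, Non-intersecting squared Bessel paths: critical time and double scaling limit, Comm. Math. Phys. 308 (2011).

\bibitem{KuMo} A. B. J. Kuijlaars and L. D. Molag, The local universality of Muttalib-Borodin biorthogonal ensembles with parameter $\theta=\frac12$, Nonlinearity 32 (2019), arXiv:1810.00741.

\bibitem{Mo} L. D. Molag, The matching condition for larger size Riemann-Hilbert problems, J. Approx. Theory 263 (2021), arXiv:1911.01322.

\bibitem{Mo2} L. D. Molag, The local universality of Muttalib-Borodin ensembles when the parameter $\theta$ is the reciprocal of an integer, Nonlinearity 34 (2021), arXiv:2003.11299.

\bibitem{Mu} N. I. Muskhelishvili, Singular Integral Equations, Noordhoff, 1953.

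\bibitem{Pi} M. Piorkowski, Riemann-Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{SeWi} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985).

\bibitem{SiZh} G. L. F. Silva and L. Zhang, Large $n$ limit for the product of two coupled random matrices, Comm. Math. Phys. 377 (2020), arXiv:1908.05708.

\bibitem{Wi} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants. II, Adv. Math. 21 (1976).

\end{thebibliography}

\end{document}
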